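\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\overline{\mathbf{P}}}
\newcommand{\bE}{\overline{\mathbf{E}}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\hh}{\widehat{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

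\begin{document}

\title[The innovations conjecture with correlated noises]{The innovations conjecture, correlated noises and changes of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G35, 60H10, 60G44}
\keywords{Nonlinear filtering, innovations conjecture, strong solutions, Tsirelson's equation, immersed filtrations, equivalent change of measure.}

\begin{abstract}
We prove that the innovations conjecture of Frost and Kailath is false for the classical filtering model with correlated noises, even when the coefficients are time-homogeneous, smooth and globally Lipschitz, the sensor function is bounded and the signal starts from a point. We also prove the conjecture, under It\^o's conditions, when the observation noise enters the signal with a bounded coefficient, or when the sensor is bounded and the unobserved noise is uniformly elliptic. We use a factorization of densities which also appears in the study of immersed filtrations.
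\end{abstract}

\maketitle

\section{Introduction}

This paper is about the information carried by the innovation process of a partially observed diffusion. A signal $X$ is observed through $dY_t=h(X_t)dt+dW_t$, where $W$ is a Brownian motion. When the best estimate of the drift is subtracted from $Y$, what is left is a Brownian motion $\nu$, the innovation. The \emph{innovations conjecture}, which goes back to Frost and Kailath (see \cite{FK}), asserts that $\nu$ and $Y$ generate the same filtration.

When the signal is independent of $W$, the conjecture was proved by Clark \cite{Clark} for bounded drifts and by Allinger and Mitter \cite{AM} for square integrable ones. When arbitrary dependence is allowed it is false, because of Tsirelson's equation (\cite{Tsi}, see also \cite{Benes}). In that example, however, the drift is a discontinuous functional of the past, and the system itself has no strong solution. Between these two cases lies the standard model of filtering theory, in which $X$ solves an It\^o equation whose noise is correlated with $W$. Here Krylov \cite{Krylov} proved the conjecture under nondegeneracy, boundedness and smoothness assumptions, and Heunis and Lucic \cite{HL} proved it for a class of signals which depend on the observation; see \cite{Heunis} for a survey. To our knowledge, the question has remained open under the usual Lipschitz conditions.

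We show that the answer is negative. In our counterexample (Theorem \ref{main}) the signal is a time-homogeneous diffusion in $\R^4$ started at a point, its coefficients have bounded derivatives of all positive orders, and $h$ is real valued and bounded together with all its derivatives. The coefficient of $W$ in the equation of the signal is unbounded, but it can be made to grow more slowly than any prescribed positive power. Some growth is necessary: if this coefficient is bounded, we prove the conjecture under the Lipschitz conditions alone, with no smoothness, no nondegeneracy and no bound on the other coefficients (Theorem \ref{positive}).

We use a factorization of densities which also appears in the work of Coculescu, Jeanblanc and Nikeghbali \cite{CJN} on default times. Starting from a probability under which a small filtration is immersed in a large one, they write an equivalent density as a product $FH$, where $F$ is measurable for the small filtration and $H$ has conditional expectation one. They show that $F$ changes neither the immersion property nor the conditional law of the hidden variable, and that $H$ also preserves immersion when it is orthogonal to the martingales of the small filtration. In our setting the hidden variable is the unobserved noise of the signal. The factorization then allows us to attach one and the same hidden noise to two observations which have the same innovation, and this gives the positive results. A quantitative form of a similar invariance property allows us to compute the filter in the counterexample.

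Section 2 describes the model, and section 3 contains the facts on changes of measure that we need. The positive results are in section 4. In section 5 we construct a signal for which certain Wiener integrals of the observation satisfy Tsirelson's recursion, up to summable errors. In section 6 we deduce that the conjecture fails, and that pathwise uniqueness fails for the filtering equation driven by the innovation.

\section{The innovations problem}\label{sec:model}

We fix a horizon $T<\infty$. All filtrations are indexed by $[0,T]$ and augmented in the usual way. Let $V$ and $W$ be Brownian motions in $\R^q$ and $\R^m$, and let $X_0$ be a random vector in $\R^d$, the three being independent under $\P$. The signal $X$ and the observation $Y$ solve
\begin{equation}\label{system}
\begin{aligned}
dX_t&=b(t,X_t,Y_t)\,dt+\sigma(t,X_t,Y_t)\,dV_t+\rho(t,X_t,Y_t)\,dW_t,\\
dY_t&=h(t,X_t,Y_t)\,dt+dW_t,\qquad Y_0=0.
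\end{aligned}
\end{equation}
We speak of the \emph{classical model} when the coefficients do not depend on $y$. The signal is then a Markov process on its own, and $\rho$ describes its correlation with the observation noise. We shall use two conditions:

\begin{itemize}
\item Assumption $\mathbf{(L)}$: the coefficients are Borel, Lipschitz in $(x,y)$ uniformly in $t$, and bounded in $t$ at $(x,y)=(0,0)$; moreover $\E|X_0|^2<\infty$.
\item Assumption $\mathbf{(B)}$: at least one of the functions $\rho$ and $h$ is bounded.
\end{itemize}

Under $\mathbf{(L)}$, the system has a unique strong solution, and $\sup_t(|X_t|+|Y_t|)$ is square integrable.

\begin{ex}
In credit risk models with imperfect information (\cite{DL}, \cite{Kusuoka}), $X$ is the unobserved value of a firm and $Y$ is an indicator available to the market. The case $\rho\neq0$ occurs when the shocks which move the indicator also move the firm. If they act proportionally to its size, $\rho$ is Lipschitz but unbounded.
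\end{ex}

\textbf{Notations.} We write $h_t$ for $h(t,X_t,Y_t)$, and similarly $b_t$, $\sigma_t$, $\rho_t$. The filtration of $Y$ is $\FF=(\F_t)$, and $\hh$ is an $\FF$-predictable version of $\E[h_t|\F_t]$. The \emph{innovation} is
\[
\nu_t=Y_t-\int_0^t\hh_s\,ds,
\]
and its filtration is $\FF^\nu=(\F^\nu_t)$. The stochastic exponential is denoted by $\Ex$, and scalar products are understood in stochastic integrals. The letter $C$ stands for a constant which may change from line to line.

The process $\nu$ is an $(\FF,\P)$ Brownian motion, and every $(\FF,\P)$ martingale is a stochastic integral with respect to it (\cite{FKK}). The conjecture is the stronger statement
\[
\mathbf{(I)}\qquad \FF^\nu=\FF .
\]
It says that $Y$ is a strong solution of the equation $dY_t=\hh_t(Y)dt+d\nu_t$. Whether it holds depends only on the law of $(X,Y)$, so we are free to choose the probability space.

\section{Basic facts about immersion and the reference probability}\label{sec:ref}

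In this section we assume $\mathbf{(L)}$ and $\mathbf{(B)}$. Of the Lipschitz condition we only use that the coefficients are locally Lipschitz with linear growth.

\begin{defn}
A filtration $\FF$ is \emph{immersed} in a larger filtration $\GG$ if its martingales remain martingales in $\GG$. Equivalently (\cite{BY}), $\G_t$ and $\F_T$ are conditionally independent given $\F_t$, for every $t$.
\end{defn}

The following non-explosion test is standard.

\begin{lem}\label{nonexpl}
Let $J$ be a continuous adapted process with $J_0\in L^2$, and let $M$ be a continuous local martingale with $M_0=0$ and $d\langle M\rangle_t\le C(1+|J_t|^2)dt$. Put $\zeta_n=\inf\{t:|J_t|\ge n\}\wedge T$. Suppose that, under the probability with density $\Ex(M)_{\zeta_n}$, the process $J$ stopped at $\zeta_n$ is an It\^o process whose coefficients are bounded by $C(1+|J|)$, with $C$ independent of $n$. Then $\Ex(M)$ is a martingale.
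\end{lem}

\begin{proof}
By Gronwall's lemma, $\E[\Ex(M)_{\zeta_n}|J_{\zeta_n}|^2]\le C$. Hence $\E[\Ex(M)_{\zeta_n}\I_{\{\zeta_n<T\}}]\le Cn^{-2}$, and $\E[\Ex(M)_T]\ge1-Cn^{-2}$ for every $n$.
\end{proof}

Let $U=(X_0,V)$ be the hidden data and let $\mu$ be its law. We take $(U,Y)$ to be the coordinates on a product space. The \emph{reference probability} $\P^0$ is the product of $\mu$ and the Wiener measure, and $\GG$ is the filtration generated by $X_0$, $V$ and $Y$. By independence, $\FF$ is immersed in $\GG$ under $\P^0$. We write $\int g\,d\mu$ for the integral of a random variable $g$ in the coordinate $U$ alone.

Let $X$ be the strong solution, under $\P^0$, of
\begin{equation}\label{refeq}
dX_t=(b_t-\rho_th_t)\,dt+\sigma_t\,dV_t+\rho_t\,dY_t .
\end{equation}
The coefficients of this equation are locally Lipschitz, and they have linear growth by $\mathbf{(B)}$. Lemma \ref{nonexpl}, with $J=(X,Y)$, shows that $E=\Ex(\int h\,dY)$ is a martingale. Under $\P=E_T\cdot\P^0$, the process $W=Y-\int h\,dt$ is a Brownian motion independent of $U$, the law of $U$ is $\mu$, and (\ref{system}) holds. This is the version of the model with which we work.

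As in \cite{CJN}, we split the density in two factors:
\[
e_t=\E^0[E_t|\F_t]=\int E_t\,d\mu,\qquad H_t=E_t/e_t .
\]
Part (i) of the next proposition is classical. Part (ii) is the counterpart for our model of \cite[Proposition 4.3]{CJN}.

\begin{prop}\label{factor}
\begin{enumerate}[(i)]
\item We have $H=\Ex(\int(h-\hh)\,d\nu)$ and $\int H_t\,d\mu=1$. For every $\G_t$-measurable $g$ which is nonnegative or $\P$-integrable,
\[
\E[g|\F_t]=\int gH_t\,d\mu .
\]
\item Under $e_T\cdot\P^0$, the process $Y$ has the same law as under $\P$, while $U$ has law $\mu$ and is independent of $Y$. In particular $\FF$ is still immersed in $\GG$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Under $\P^0$, the process $e$ is a positive martingale of the Brownian filtration $\FF$. So $e=\Ex(\int\alpha\,dY)$ for some $\FF$-predictable $\alpha$. By Girsanov's theorem $Y-\int\alpha\,dt$ is an $(\FF,\P)$ Brownian motion. Since $\nu$ is one too, $\alpha=\hh$. Therefore
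\[
\log H_t=\int_0^t(h-\hh)\,dY-\frac12\int_0^t(|h|^2-|\hh|^2)\,ds=\int_0^t(h-\hh)\,d\nu-\frac12\int_0^t|h-\hh|^2ds .
\]
The other assertions follow from the definition of $e$ and from Bayes' formula.

(ii) The density $e_T$ is a function of $Y$ alone, and it is the density of $\P$ on $\F_T$.
\end{proof}

Thus only the factor $H$ moves the conditional law of $U$ away from $\mu$. We shall need to control this effect on events of very small probability, so it matters that the bound below is proportional to $\P(A)$.

\begin{lem}\label{invariance}
Suppose that $|h_s|\le\bar h(s)$ for a deterministic $\bar h\in L^2[0,T]$, and put
\[
\omega(t)=\Big(\exp\Big(\int_0^t\bar h(s)^2ds\Big)-1\Big)^{1/2}.
\]
Then $\E^0|E_t-1|\le\omega(t)$ and, for every $A\in\sigma(U)$,
\[
\E\big|\P(A|\F_t)-\P(A)\big|\le2\,\omega(t)\,\P(A).
\]
\end{lem}

\begin{proof}
Under $\P^0$, the process $Y$ remains a Brownian motion when $U$ is added to $\G_0$. Since $E_t^2=\Ex(2\int h\,dY)_t\exp(\int_0^t|h|^2ds)$, we get $\E^0[E_t|U]=1$ and $\E^0[(E_t-1)^2|U]\le\omega(t)^2$. This gives the first bound. Let $p=\P(A)=\P^0(A)$. We have $\E^0[\I_A-p|\F_t]=0$, so that
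\begin{align*}
\E\big|\P(A|\F_t)-p\big|&=\E^0\big|\E^0[(\I_A-p)E_t|\F_t]\big|=\E^0\big|\E^0[(\I_A-p)(E_t-1)|\F_t]\big|\\
&\le\omega(t)\,\E^0|\I_A-p|\le2\,\omega(t)\,p .\qedhere
\end{align*}
\end{proof}

\section{Innovations and equivalent changes of probability measures: positive results}\label{sec:pos}

We keep assumptions $\mathbf{(L)}$ and $\mathbf{(B)}$. As in \cite{AM} and \cite{HL}, we reduce $\mathbf{(I)}$ to a uniqueness statement by the argument of Yamada and Watanabe \cite{YW}.

Let $\Q$ be the law of a pair $(Y,Y')$ obtained as follows: draw a Brownian motion $\nu$, then draw $Y$ and $Y'$ independently from the $\P$-conditional law of the observation given that its innovation is $\nu$. Let $\KK=(\K_t)$ be the filtration of $(Y,Y')$. A prime indicates that a functional is evaluated at $Y'$ instead of $Y$. Thus
\[
dY_t=\hh_t\,dt+d\nu_t,\qquad dY'_t=\hh'_t\,dt+d\nu_t .
\]

\begin{lem}\label{YWlemma}
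The process $\nu$ is a $(\KK,\Q)$ Brownian motion, and $\mathbf{(I)}$ holds if and only if $Y=Y'$ $\Q$-almost surely.
\end{lem}

\begin{proof}
Since $\nu$ is an $(\FF,\P)$ Brownian motion, $\FF^\nu$ is immersed in $\FF$. Hence the conditional law of $Y|_{[0,t]}$ given $\nu$ depends only on $\nu|_{[0,t]}$. The same is then true of the pair $(Y,Y')|_{[0,t]}$, which proves the first assertion. The equality $Y=Y'$ means that the conditional law of $Y$ given $\nu$ is a Dirac mass, that is $\F_T=\F^\nu_T$. In that case, $\I_A=\P(A|\F^\nu_T)=\P(A|\F^\nu_t)$ for every $A\in\F_t$.
\end{proof}

We now attach the same hidden data to both observations. Let $\RR=\mu\otimes\Q$, and let $\HH=(\mathcal H_t)$ be the filtration generated by $X_0,V,Y,Y'$. Then $(V,\nu)$ is an $(\HH,\RR)$ Brownian motion. By Proposition \ref{factor} (ii), both $(U,Y)$ and $(U,Y')$ have the law $e_T\cdot\P^0$, which is equivalent to $\P^0$. So $X,h,H$ and $X',h',H'$ are well defined and satisfy the equations of section \ref{sec:ref}.

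The positive local martingale $H$ has mean one, so we may define $\bP=H_T\cdot\RR$. Under $\bP$ the pair $(V,W)$, where $W=\nu-\int(h-\hh)\,dt$, is an $\HH$ Brownian motion. Since $\int H_t\,d\mu=1$, the law of $(Y,Y')$ is still $\Q$, and
\begin{equation}\label{bayes}
\bE[g|\K_t]=\int gH_t\,d\mu
\end{equation}
for every nonnegative $\mathcal H_t$-measurable $g$.

\begin{lem}\label{hellinger}
Let $M$ be a continuous $(\HH,\bP)$ local martingale with $M_0=0$. Put $\widetilde H=H\Ex(M)$ and $D_t=\int(H_t^{1/2}-\widetilde H_t^{1/2})^2d\mu$. Then, for every $\KK$ stopping time $\tau$,
\begin{equation}\label{hel1}
\bE[D_t\I_{\{t<\tau\}}]\le\tfrac12\,\bE\langle M\rangle_{t\wedge\tau}.
\end{equation}
Moreover, for every random vector $g$ for which the last integral below is finite,
\begin{equation}\label{hel2}
\Big|\int g\,(H_t-\widetilde H_t)\,d\mu\Big|^2\le2D_t\int|g|^2(H_t+\widetilde H_t)\,d\mu .
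\end{equation}
\end{lem}

\begin{proof}
We may assume that $\bE\langle M\rangle_{t\wedge\tau}<\infty$. Let $L=\Ex(M)_{t\wedge\tau}$, so that $\bE L\le1$. By (\ref{bayes}),
\[
\bE[D_t\I_{\{t<\tau\}}]\le\bE(1-\sqrt L)^2\le\bE[2-2\sqrt L]\le\bE[-\log L]=\tfrac12\,\bE\langle M\rangle_{t\wedge\tau}.
\]
The second bound is the Cauchy--Schwarz inequality.
\end{proof}

\begin{thm}\label{positive}
Assume $\mathbf{(L)}$. Then $\mathbf{(I)}$ holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\rho$ is bounded;
\item the model is classical, $h$ is bounded, and $\sigma\sigma^*\ge c\,\mathrm{Id}$ for some $c>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\beta=\hh-\hh'$, so that $Y-Y'=\int\beta\,dt$. Let $S$ be the continuous version of the martingale $\E[1+\sup_s(|X_s|^2+|Y_s|^2)\,|\,\F_t]$, regarded as a functional of $Y$. Fix $n$, and let
\[
\tau=\inf\{t:S_t+S'_t\ge n\}\wedge T .
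\]
This is a $\KK$ stopping time, and almost surely it equals $T$ for large $n$. By Lemma \ref{YWlemma} it suffices to prove that $\beta=0$ almost everywhere before $\tau$. Constants may depend on $n$. By Proposition \ref{factor} (i), on $\{t<\tau\}$ we have
\begin{equation}\label{local}
\int(1+|X_t|^2+|Y_t|^2)H_t\,d\mu\le n,\qquad\int(1+|X'_t|^2+|Y'_t|^2)H'_t\,d\mu\le n .
\end{equation}
In particular $|\beta|\le C$ almost everywhere before $\tau$.

(i) Put $\gamma=(h'-\hh')-(h-\hh)$ and $\Delta=|X-X'|^2+|Y-Y'|^2$. Then $|\gamma|^2\le C(\Delta+|\beta|^2)$. The formula for $H$ gives $H'=H\Ex(\int\gamma\,dW)$. Since $dY'-h'dt=dW-\gamma\,dt$, equation (\ref{refeq}) gives
\[
d(X-X')=(b-b')\,dt+(\sigma-\sigma')\,dV+(\rho-\rho')\,dW+\rho'\gamma\,dt .
\]
As $\rho'$ is bounded, the squares of these coefficients are at most $C(\Delta+|\beta|^2)$. A first application of Gronwall's lemma, using $|\beta|\le C$, shows that
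\[
u(t)=\bE\big[(\Delta_t+|\beta_t|^2)\I_{\{t<\tau\}}\big]
\]
is essentially bounded. By It\^o's isometry, and by (\ref{hel1}) with $\widetilde H=H'$,
\begin{equation}\label{gron}
\bE\big[(\Delta_t+D_t)\I_{\{t<\tau\}}\big]\le C\int_0^tu(s)\,ds .
\end{equation}
On the other hand, for almost every $t$,
\[
\beta_t=\int(h_t-h'_t)H_t\,d\mu+\int h'_t(H_t-H'_t)\,d\mu .
\]
The square of the first term is at most $C\,\bE[\Delta_t|\K_t]$. For the second we use (\ref{hel2}), (\ref{local}) and $|h'_t|^2\le2|h_t|^2+C\Delta_t$. On $\{t<\tau\}$ its square is at most $CD_t(1+\bE[\Delta_t|\K_t])$. Since $D_t\le2$, we obtain
\[
|\beta_t|^2\le C\big(\bE[\Delta_t|\K_t]+D_t\big)\quad\text{on }\{t<\tau\}.
\]
With (\ref{gron}) this gives $u(t)\le C\int_0^tu(s)\,ds$ for almost every $t$, hence $u=0$ almost everywhere.

(ii) This time we keep the signal and change the hidden noise. We use a density orthogonal to the $\KK$ martingales, as in \cite[Lemma 6.1]{CJN}. The matrix $r=\sigma^*(\sigma\sigma^*)^{-1}\rho$ satisfies $\sigma r=\rho$ and $|r_t|\le C(1+|X_t|)$. The processes $\hh$, $\hh'$ and $\beta$ are bounded. Put
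\[
\widetilde V=V+\int r\beta\,dt,\qquad G=\Ex\Big(-\int r\beta\,dV\Big).
\]
Equation (\ref{refeq}) can be rewritten as
\begin{equation}\label{shifted}
dX_t=(b_t-\rho_th_t)\,dt+\sigma_t\,d\widetilde V_t+\rho_t\,dY'_t .
\end{equation}
By (\ref{shifted}) and Lemma \ref{nonexpl} with $J=X$, the variable $G_T$ has mean one under $\RR$. Now $V$ is an $\RR$ Brownian motion in the filtration $(\mathcal H_t\vee\K_T)$, so $G$ is a martingale in that filtration. By Girsanov's theorem, under $G_T\cdot\RR$ the law of $(X_0,Y,Y')$ is unchanged and $\widetilde V$ is a Brownian motion independent of this triple. In other words, $(X_0,\widetilde V,Y,Y')$ has law $\RR$.

The coefficients do not depend on $y$, so (\ref{shifted}) is the equation which defines $X'$, with $\widetilde V$ in place of $V$. By pathwise uniqueness, the law of $(X,Y,Y')$ under $G_T\cdot\RR$ is the law of $(X',Y,Y')$ under $\RR$. The identities $\int H'_t\,d\mu=1$ and $\hh'_t=\int h'_tH'_t\,d\mu$ therefore become
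\[
\int\widetilde H_t\,d\mu=1,\qquad\hh'_t=\int h_t\widetilde H_t\,d\mu,\qquad\text{where }\ \widetilde H=G\,\Ex\Big(\int(h-\hh')\,d\nu\Big).
\]
We have $\widetilde H=H\Ex(\int\beta\,dW-\int r\beta\,dV)$, so Lemma \ref{hellinger} applies. For almost every $t$ it gives $|\beta_t|^2\le4\|h\|_\infty^2D_t$, and then
\[
\bE\big[|\beta_t|^2\I_{\{t<\tau\}}\big]\le C\int_0^t\bE\big[(1+|X_s|^2)|\beta_s|^2\I_{\{s<\tau\}}\big]ds\le C\int_0^t\bE\big[|\beta_s|^2\I_{\{s<\tau\}}\big]ds .
\]
In the last step we conditioned on $\K_s$ and used (\ref{bayes}) and (\ref{local}). Gronwall's lemma ends the proof.
\end{proof}

\begin{rem}
For bounded coefficients, Theorem \ref{positive} overlaps with the results of \cite{Krylov} and \cite{HL}. It also tells us where to look for a counterexample with a bounded sensor: $\rho$ must be unbounded and the hidden noise must be degenerate.
\end{rem}

\section{Some properties of a hidden amplifier}\label{sec:constr}

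From now on $T=2$, and $V$, $W$, $Y$ are real valued. We write $\{u\}\in[0,1)$ for the fractional part of $u$, and $[j]\in\{0,1\}$ for the parity of an integer $j$. Constants never depend on the index $k$.

Let us first explain the construction informally. Time $1$ is followed by short intervals $\dots,I_{k+1},I_k,I_{k-1},\dots$ On a hidden event of small probability $p_k$, the signal uses the interval $I_k$ to compute a Wiener integral $\xi_k$ of the observation, modulo $1$. It then emits $\{\xi_k\}$ as a drift at the beginning of $I_{k-1}$. In the filter this drift is multiplied by about $p_k$. So the next integral $\xi_{k-1}$ must have a gain larger than $1/p_k$ in order to register it. Lipschitz coefficients cannot supply such a gain directly, because the signal has moments of all orders. We obtain it from two coordinates which take turns in recording $W$, each one producing the drift while the other records. As functions of $W$, they are plain Wiener integrals. As functions of $Y$, they follow the Fibonacci recursion modulo $1$.

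\textbf{Notations.} Let $c_1=c_2=1$, $c_{n+2}=c_{n+1}+c_n$ be the Fibonacci numbers. For $k\geq1$ put
\[
t_k=1+2^{-k},\qquad I_k=[t_{k+1},t_k],\qquad\lambda_k=16^k,\qquad\delta_k=2^{-k/4},
\]
\[
A_k=\{k\le V_1\le k+1\},\qquad p_k=\P(A_k).
\]
The usual Gaussian estimates give
\begin{equation}\label{gauss}
C^{-1}\le k\exp(k^2/2)\,p_k\le C,\qquad p_k/p_{k+1}\le C\exp(k).
\end{equation}
For $k\ge10$, let $N_k$ be the smallest integer $N\ge0$ such that $\lambda_kc_{N+1}p_{k+1}\ge2^k$, and put
\[
a_k=\frac1{\lambda_k\,c_{N_k+1}\,p_{k+1}} .
\]
We have $\lambda_kp_{k+1}<2^k$ and $c_{n+1}\le2c_n$, and $c_n$ grows exponentially. Hence
\begin{equation}\label{sizes}
1\le N_k\le Ck^2,\qquad2^{-k-1}\le a_k\le2^{-k}.
\end{equation}
Divide $I_k$, from left to right, into intervals $I_{k,0},\dots,I_{k,N_k}$ of equal length. This length is at least $C^{-1}4^{-k}$. For $k\ge10$ we choose $C^\infty$ functions as follows, by rescaling fixed bump and step functions.

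\begin{itemize}
\item $\chi_{k,j}$ is supported in the interior of $I_{k,j}$, with $\int\chi_{k,j}^2dt=1$ and $|\chi_{k,j}^{(l)}|\le C_l2^k4^{kl}$ for $l\geq0$.
\item $\psi_k$ takes values in $[0,1]$, is supported in $(k,k+1)$ and equals $1$ on $[k+\delta_k,k+1-\delta_k]$, with $|\psi_k^{(l)}|\le C_l4^{kl}$.
\item $s_k$ has period $1$, takes values in $[-1,1]$ and satisfies $s_k(u)=\{u\}$ whenever $\{u\}\le1-2^{-k}$, with $|s_k^{(l)}|\le C_l2^{kl}$.
\end{itemize}

Let $(\ell_k)$ be one of the two sequences $\ell_k=2^k$ or $\ell_k=32^{-k}$. For $i=0,1$ and $z=(z_0,z_1)$, define
\begin{align}
\rho^\circ_i(t,v)&=\sum_{k\ge10}\ell_k\lambda_k\,\psi_k(v)\sum_{0\le j\le N_k,\ [j]=i}\chi_{k,j}(t),\label{defrho}\\
h^\circ(t,v,z)&=\sum_{k\ge10}\Big(a_k\,\psi_{k+1}(v)\,\chi_{k,0}(t)\,s_{k+1}\big(z_{[N_{k+1}]}/\ell_{k+1}\big)\notag\\
&\hspace{3cm}-\frac{\psi_k(v)}{\lambda_k}\sum_{j=1}^{N_k}\chi_{k,j}(t)\,s_k\big(z_{[j-1]}/\ell_k\big)\Big).\label{defh}
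\end{align}
At any given time, at most one of the functions $\chi_{k,j}$ is not zero.

To obtain time-homogeneous Lipschitz coefficients, we encode $(t,V_t)$ in the solution of a linear equation. Fix $\varepsilon>0$ and a number $\kappa\ge\log256$ such that $\kappa\varepsilon\ge\log64$. For $x=(x_1,x_2,z_0,z_1)\in\R^4$, put
\[
b(x)=\Big(\frac{\kappa^2}2x_1,\ x_1+\frac{\kappa^2}2x_2,\ 0,\ 0\Big),\qquad\sigma(x)=(\kappa x_1,\ \kappa x_2,\ 0,\ 0).
\]
If $x_1>1$, put $t=x_2/x_1$, $v=\kappa^{-1}\log x_1$ and
\[
\rho(x)=\big(0,\ 0,\ \rho^\circ_0(t,v),\ \rho^\circ_1(t,v)\big),\qquad h(x)=h^\circ(t,v,z).
\]
If $x_1\le1$, put $\rho(x)=0$ and $h(x)=0$.

\begin{lem}\label{smooth}
The functions $\rho$ and $h$ are $C^\infty$, the function $h$ is bounded, and all derivatives of $\rho$ of positive order are bounded. Moreover:
\begin{enumerate}[(i)]
\item if $\ell_k=2^k$, all derivatives of $h$ are bounded and $|\rho(x)|\le C(1+|x|)^\varepsilon$;
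\item if $\ell_k=32^{-k}$, the function $\rho$ is bounded and $|\nabla h(x)|\le C(1+|x|)^\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
On the support of the $k$-th term of (\ref{defrho}) or (\ref{defh}), we have $t\in I_k\subset[1,2]$ and $x_1\ge\exp(\kappa k)$. So the sums are locally finite in $x$, and they are smooth. The terms have disjoint supports, and it suffices to bound each of them.

The $k$-th term of $\rho$ is bounded by $C\ell_k32^k\le C64^k$. That of $h$ is bounded by $C$, by (\ref{sizes}). We have
\[
\partial_{x_2}=x_1^{-1}\partial_t,\qquad\partial_{x_1}=x_1^{-1}(\kappa^{-1}\partial_v-t\partial_t).
\]
Hence a derivative of order $l$ in $(x_1,x_2)$ is $x_1^{-l}$ times a differential operator of order at most $l$ in $(t,v)$, whose coefficients are polynomials in $t$. It multiplies the above bounds by at most $C_l(4\exp(-\kappa))^{kl}\le C_l64^{-kl}$. A derivative of order $l$ in $z$ concerns only $h$, and multiplies its bound by at most $C_l(2^k/\ell_k)^l$. Finally $64^k\le x_1^\varepsilon$ on the support. All the assertions follow.
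\end{proof}

We consider the model (\ref{system}) with these coefficients and $X_0=(1,0,0,0)$. Section \ref{sec:ref} applies for both choices of $(\ell_k)$. The signal is explicit:
\[
X_t=\big(\exp(\kappa V_t),\ t\exp(\kappa V_t),\ Z^0_t,\ Z^1_t\big),\qquad Z^i_t=\int_0^t\rho^\circ_i(s,V_s)\,dW_s ,
\]
and $h_t=h^\circ(t,V_t,Z_t)$. In particular $h_t=0$ for $t\le1$. Lemma \ref{invariance} applies with
\[
\bar h=\sum_{k\ge10}\Big(a_k|\chi_{k,0}|+\lambda_k^{-1}\sum_{j=1}^{N_k}|\chi_{k,j}|\Big).
\]
Since $\int_0^{t_k}\bar h^2dt=\sum_{n\ge k}(a_n^2+N_n\lambda_n^{-2})\le C4^{-k}$, we have
\begin{equation}\label{omega}
\omega(t)\le C2^{-k}\qquad\text{for }t\le t_k .
\end{equation}

The Wiener integrals announced above are
\[
\xi_k=\int_{I_k}f_k\,dY,\qquad f_k=\lambda_k\sum_{j=0}^{N_k}c_{N_k-j+1}\,\chi_{k,j}\qquad(k\ge10).
\]
The function $f_k$ is deterministic, and $\xi_k$ is $\F_{t_k}$-measurable. The next lemma says that the signal computes $\{\xi_k\}$ on most of $A_k$.

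\begin{lem}\label{amplifier}
For $k\ge10$ there are events $\Omega_k\subset A_k\subset B_k$ such that $\P(B_k\setminus\Omega_k)\le Ck\delta_kp_k$ and:
\begin{enumerate}[(i)]
\item outside $B_k$, we have $\psi_k(V_t)=0$ for all $t\in[1,t_{k-1}]$;
\item almost surely on $\Omega_k$, we have $\psi_k(V_t)\,s_k(Z^{[N_k]}_t/\ell_k)=\{\xi_k\}$ for all $t\in I_{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_k$ be the event that $V_t\in[k,k+1]$ for some $t\in[1,t_{k-1}]$. Then (i) holds. Let $A_k^\circ$ be the event that $V_t\in[k+\delta_k,k+1-\delta_k]$ for all $t\in[1,t_{k-1}]$. We have $A_k^\circ\subset A_k\subset B_k$. On $B_k\setminus A_k^\circ$, either $|V_t-V_1|>\delta_k$ for some $t\in[1,t_{k-1}]$, or $V_1$ belongs to one of two intervals of length $3\delta_k$ contained in $[k-\delta_k,\infty)$. Since $k\delta_k$ is bounded, (\ref{gauss}) gives
\[
\P(B_k\setminus A_k^\circ)\le2\exp(-2^{k/2-2})+6\delta_k\exp\big(-(k-\delta_k)^2/2\big)\le Ck\delta_kp_k .
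\]

Define $u_{-2}=u_{-1}=0$ and
\begin{equation}\label{forward}
u_j=u_{j-2}+\lambda_k\int\chi_{k,j}\,dW,\qquad0\le j\le N_k ,
\end{equation}
and let
\[
\Omega_k=A_k^\circ\cap\big\{\{u_j\}\le1-2^{-k}\text{ for }0\le j\le N_k\big\}.
\]
The variables $u_0,\dots,u_{N_k}$ are independent of $V$, and each is Gaussian with variance at least $1$. The fractional part of such a variable has a density bounded by $2$. Therefore
\[
\P(A_k^\circ\setminus\Omega_k)\le2(N_k+1)2^{-k}p_k\le Ck\delta_kp_k .
\]

It remains to prove (ii). On $A_k^\circ$ and for $t\in[1,t_{k-1}]$, we have $\psi_k(V_t)=1$ and $\psi_n(V_t)=0$ for $n\ne k$. By (\ref{defrho}) and the local character of stochastic integrals, the following holds almost surely on $A_k^\circ$. Both $Z^0$ and $Z^1$ vanish until time $t_{k+1}$. During $I_{k,j}$, the process $Z^{[j]}/\ell_k$ moves from $u_{j-2}$ to $u_j$, while $Z^{[j-1]}/\ell_k$ stays equal to $u_{j-1}$. During $I_{k-1}$ both are constant, so that $Z^{[N_k]}/\ell_k=u_{N_k}$.

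By (\ref{defh}) it follows that, on $A_k^\circ$, we have $h_t=0$ on $I_{k,0}$ and $h_t=-\lambda_k^{-1}\chi_{k,j}(t)s_k(u_{j-1})$ on $I_{k,j}$ for $j\ge1$. Substitute $dW=dY-h\,dt$ in (\ref{forward}), and note that $s_k(u_{-1})=0$. We obtain
\[
u_j=u_{j-2}+s_k(u_{j-1})+\lambda_k\int\chi_{k,j}\,dY,\qquad0\le j\le N_k .
\]
On $\Omega_k$ we have $s_k(u_{j-1})\equiv u_{j-1}$ modulo $1$. By induction,
\[
u_j\equiv\lambda_k\sum_{i=0}^jc_{j-i+1}\int\chi_{k,i}\,dY\pmod1 .
\]
For $j=N_k$ the right-hand side is $\xi_k$. Hence $s_k(u_{N_k})=\{u_{N_k}\}=\{\xi_k\}$ on $\Omega_k$.
\end{proof}

We can now compute the filter precisely enough to find Tsirelson's recursion in it.

\begin{prop}\label{recursion}
For $k\ge10$,
\begin{equation}\label{tsirelson}
\xi_k=\{\xi_{k+1}\}+\int_{I_k}f_k\,d\nu+R_k,\qquad\text{with }\ \E|R_k|\le Ck\,2^{-k/4}.
\end{equation}
\end{prop}

\begin{proof}
Since $dY=d\nu+\hh\,dt$, we have
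\[
R_k=\Big(\int_{I_{k,0}}f_k\hh\,dt-\{\xi_{k+1}\}\Big)+\sum_{j=1}^{N_k}\int_{I_{k,j}}f_k\hh\,dt .
\]

We begin with the sum. For $j\ge1$ and $t\in I_{k,j}$, formula (\ref{defh}) and Lemma \ref{amplifier} give
\[
\E|\hh_t|\le\E|h_t|\le\lambda_k^{-1}|\chi_{k,j}(t)|\,\P(B_k)\le C\lambda_k^{-1}|\chi_{k,j}(t)|\,p_k .
\]
We have $c_1+\dots+c_N\le2c_{N+1}$. So, by (\ref{gauss}) and (\ref{sizes}), the $L^1$ norm of the sum is at most
\[
Cp_k\,c_{N_k+1}=\frac{Cp_k}{\lambda_ka_kp_{k+1}}\le C\,\frac{2^k\exp(k)}{16^k}\le C2^{-k}.
\]

For $t\in I_{k,0}$ we have $h_t=a_k\chi_{k,0}(t)g_t$, where $g_t=\psi_{k+1}(V_t)\,s_{k+1}(Z_t^{[N_{k+1}]}/\ell_{k+1})$. By the definition of $a_k$,
\begin{equation}\label{mainterm}
\int_{I_{k,0}}f_k\hh\,dt=\int_{I_{k,0}}\chi_{k,0}(t)^2\,\frac{\E[g_t|\F_t]}{p_{k+1}}\,dt .
\end{equation}
By Lemma \ref{amplifier}, the variables $g_t$ and $\I_{A_{k+1}}\{\xi_{k+1}\}$ agree almost surely outside $B_{k+1}\setminus\Omega_{k+1}$. Both are bounded by $1$, and $\xi_{k+1}$ is $\F_t$-measurable. Hence
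\[
\E\big|\E[g_t|\F_t]-\{\xi_{k+1}\}\P(A_{k+1}|\F_t)\big|\le Ck\delta_kp_{k+1}.
\]
By Lemma \ref{invariance} and (\ref{omega}),
\[
\E\big|\P(A_{k+1}|\F_t)-p_{k+1}\big|\le C2^{-k}p_{k+1}.
\]
Thus $\E[g_t|\F_t]/p_{k+1}$ is within $Ck\delta_k$ of $\{\xi_{k+1}\}$ in $L^1$, uniformly in $t\in I_{k,0}$. Since $\int\chi_{k,0}^2dt=1$, the same is true of (\ref{mainterm}).
\end{proof}

\section{The innovations conjecture: negative results}\label{sec:neg}

We now prove the main result. The last step adapts the classical argument for Tsirelson's equation (see \cite{Tsi}, \cite[Chapter IX, \S3]{RY} and \cite{Yor}), which tolerates summable errors.

\begin{thm}\label{main}
Let $\varepsilon>0$. There exist a point $x_0\in\R^4$, linear maps $b,\sigma:\R^4\to\R^4$ and $C^\infty$ maps $\rho:\R^4\to\R^4$ and $h:\R^4\to\R$ with the following properties.
\begin{enumerate}[(i)]
\item The function $h$ and all its derivatives are bounded. All derivatives of $\rho$ of positive order are bounded, and $|\rho(x)|\le C(1+|x|)^\varepsilon$. In particular $\mathbf{(L)}$ and $\mathbf{(B)}$ hold.
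\item Let $V$ and $W$ be independent real Brownian motions, and let
\begin{align*}
dX_t&=b(X_t)\,dt+\sigma(X_t)\,dV_t+\rho(X_t)\,dW_t,& X_0&=x_0,\\
dY_t&=h(X_t)\,dt+dW_t,& Y_0&=0 .
\end{align*}
Then, for every $t\in(1,2]$, the $\sigma$-field $\F_t$ is not contained in $\F^\nu_2$. In particular $\F^\nu_t\ne\F_t$, and the innovations conjecture fails.
\end{enumerate}
\end{thm}

\begin{proof}
Take the model of section \ref{sec:constr} with $\ell_k=2^k$. Then (i) is Lemma \ref{smooth}.

To prove (ii), put $\eta_k=\exp(2\pi i\xi_k)$. Since $h_t=0$ for $t\le1$, we have $\nu=Y$ on $[0,1]$ and $E_1=1$. For $n\ge10$ let
\[
\mathcal N_n=\F_1\vee\sigma(\nu_t-\nu_{t_n}:\ t_n\le t\le2).
\]
These $\sigma$-fields increase with $n$. By continuity of $\nu$, they generate $\F^\nu_2$.

The increments of $\nu$ after $t_n$ are independent of $\F_{t_n}$, and $\eta_n$ is $\F_{t_n}$-measurable. Hence
\[
\E[\eta_n|\mathcal N_n]=\E[\eta_n|\F_1]=\E^0[E_{t_n}\eta_n|\F_1].
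\]
Under $\P^0$, the variable $\xi_n$ is independent of $\F_1$ and is centered Gaussian with variance at least $\lambda_n^2$. The measures $\P$ and $\P^0$ agree on $\F_1$. By Lemma \ref{invariance} and (\ref{omega}),
\begin{equation}\label{forget}
\E\big|\E[\eta_n|\mathcal N_n]\big|\le\exp(-2\pi^2\lambda_n^2)+C2^{-n}\longrightarrow0 .
\end{equation}

Now let $10\le k<n$. Iterating (\ref{tsirelson}) modulo $1$ gives
\[
\eta_k=\eta_n\,\exp\Big(2\pi i\sum_{l=k}^{n-1}\int_{I_l}f_l\,d\nu\Big)\exp\Big(2\pi i\sum_{l=k}^{n-1}R_l\Big).
\]
The intervals $I_k,\dots,I_{n-1}$ lie to the right of $t_n$, so the middle factor is $\mathcal N_n$-measurable. It has modulus one. Therefore
\[
\E\big|\E[\eta_k|\mathcal N_n]\big|\le\E\big|\E[\eta_n|\mathcal N_n]\big|+2\pi\sum_{l\ge k}\E|R_l| .
\]
Let $n\to\infty$. By martingale convergence, (\ref{forget}) and Proposition \ref{recursion},
\[
\E\big|\E[\eta_k|\F^\nu_2]\big|\le C\sum_{l\ge k}l\,2^{-l/4}.
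\]
Given $t>1$, choose $k$ so large that $t_k\le t$ and the right-hand side is less than $1$. Then $\eta_k$ is $\F_t$-measurable. As $|\eta_k|=1$, it cannot be $\F^\nu_2$-measurable.
\end{proof}

So the boundedness of $\rho$ in Theorem \ref{positive} (i) cannot be weakened to any power growth. The same is true of the boundedness of $\nabla h$.

\begin{cor}
For every $\varepsilon>0$, conclusion (ii) of Theorem \ref{main} also holds for a model in which $b$ and $\sigma$ are linear, $\rho$ and all its derivatives are bounded, and $h$ is a bounded $C^\infty$ function with $|\nabla h(x)|\le C(1+|x|)^\varepsilon$.
\end{cor}

\begin{proof}
Take $\ell_k=32^{-k}$ and apply Lemma \ref{smooth} (ii). The values of $\ell_k$ play no role in Lemma \ref{amplifier}, in Proposition \ref{recursion}, or in the proof of Theorem \ref{main} (ii).
\end{proof}

Finally, let $\pi_t$ be the conditional law of $X_t$ given $\F_t$, and let $\mathcal A$ be the generator of $X$. By \cite{FKK}, for every $f\in C_c^\infty(\R^4)$,
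\begin{equation}\label{FKKeq}
\pi_t(f)=f(x_0)+\int_0^t\pi_s(\mathcal Af)\,ds+\int_0^t\big(\pi_s(hf+\rho\cdot\nabla f)-\pi_s(h)\pi_s(f)\big)\,d\nu_s .
\end{equation}

\begin{cor}
In the model of Theorem \ref{main}, the filter $\pi$ is not adapted to $\FF^\nu$. Pathwise uniqueness fails for (\ref{FKKeq}), regarded as an equation for a probability valued process driven by a given Brownian motion $\nu$.
\end{cor}

\begin{proof}
The first assertion follows from $Y=\nu+\int\pi_s(h)\,ds$. For the second, use the probability $\Q$ of section \ref{sec:pos}. The filters $\pi$ and $\pi'$ computed from $Y$ and $Y'$ solve (\ref{FKKeq}) with the same $\KK$ Brownian motion $\nu$. By Lemma \ref{YWlemma} and Theorem \ref{main}, the process $Y-Y'=\int(\pi_s(h)-\pi'_s(h))\,ds$ is not almost surely zero.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] This does not conflict with the uniqueness theorems of \cite{KO} and \cite{LH}. These concern solutions for a given observation $Y$, or uniqueness in law.
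\item[(ii)] We do not know the smallest dimension of the signal in which $\mathbf{(I)}$ can fail under $\mathbf{(L)}$. Nor do we know whether the boundedness of $h$ can be removed from Theorem \ref{positive} (ii).
\end{itemize}
\end{rem}

\end{document}
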